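\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{longtable}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\begin{document}
\title[Birational classification of double octics]
{Birational classification of double octic Calabi--Yau threefolds with $h^{1,2}\le1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Calabi--Yau threefold, double octic, Gale duality, Cremona transformation}
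\subjclass[2020]{Primary: 14J32, Secondary: 14E05, 14D06}

\begin{abstract}
We classify up to birational equivalence the Calabi--Yau threefolds with
$h^{1,2}\le1$ obtained from double covers of $\PP^3$ branched along eight
planes. There are exactly 14 rigid threefolds and 44 one--parameter
families, and we determine which members of each family are birational. We
also show that Gale dual arrangements always give birational threefolds, and
that for $h^{1,2}\ge8$ there are no other coincidences.
\end{abstract}
\maketitle

\section*{Introduction}

Take eight distinct planes in $\PP^3$, no four through a line and no six
through a point. The double cover branched along them has a Calabi--Yau
resolution, called a double octic (\cite{CSz}). Meyer (\cite{Meyer}) found
11 rigid double octics and 63 families with $h^{1,2}=1$. Cynk and
Kocel--Cynk (\cite{CKC}) proved that the complete lists have 14 and 64
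combinatorial types. They recently enumerated all 455 types, with no
condition on $h^{1,2}$ (\cite{CKC2}).

These results classify arrangements, and different arrangements can give
birational threefolds. Thirteen such pairs of types are listed in
\cite{CKC}. In the other direction, Cynk and van Straten (\cite{CvS2})
compared the Picard--Fuchs operators of the families without maximal
unipotent monodromy and found ten that are birationally unrelated. As far as
we know, neither the number of birationally distinct families nor the
birational equivalences inside the families have been determined.

We solve both problems for $h^{1,2}\le1$. There are exactly 14 birational
classes of rigid double octics (Theorem~\ref{t:rigid}). A double octic with
$h^{1,2}=1$ is birational to a member of exactly one of 44 families, and the
birational classes in each family are the orbits of an explicit group of
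order at most 8 (Theorem~\ref{t:main}).

Most of the birational maps that we add to those of \cite{CKC} come from
Gale duality, which preserves the birational type of every double octic
(Theorem~\ref{t:dual}). To exclude further maps we show that a birational
map between two single threefolds extends to their families and preserves
the limits at the special parameters. The same method shows that for
$h^{1,2}\ge8$ the function field determines the arrangement up to duality
(Theorem~\ref{t:generic}). The classification for $2\le h^{1,2}\le7$ remains
open. We take the computer generated lists of \cite{CKC} as input. The
remaining computations can be done by hand.

\section{Double octics}

We work over $\CC$ and write $\sim$ for birational equivalence. An
\emph{arrangement} is an ordered sequence $D=(f_1,\dots,f_8)$ of non--zero
linear forms on $\CC^4$, each taken up to a scalar. Put $F=f_1\cdots f_8$.
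For $I\subset\{1,\dots,8\}$ let $\rk I$ be the rank of $(f_i)_{i\in I}$. For
a quadruple $I$ let $p_I$ be the corresponding minor. The quadruples with
$p_I=0$ form the \emph{incidence table}.

The arrangement is \emph{semistable} if $|I|\le2\rk I$ for all $I$. It is
\emph{stable}, or an \emph{octic arrangement}, if the inequality is strict
for all proper non--empty $I$. These are the stability conditions of
geometric invariant theory (\cite{DO}). We denote the quotient by $\cP$. It
is a projective variety of dimension 9, in which the octic arrangements
modulo projective transformations form a smooth open subset.

The double octic $X_D$ of an octic arrangement is a double cover of a
blow--up $Y_D$ of $\PP^3$. Let $\iota$ be the covering involution. Denote by
$l_3$ the number of triple lines and by $p_k^j$ the number of $k$--fold
points lying on $j$ triple lines. Then $p_4^1+2p_5^1+4p_5^2=5l_3$ and
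(\cite{CSz,CM})
\begin{align}
e(X_D)&=40+4p_4^0+3p_4^1+16p_5^0+18p_5^1+20p_5^2+l_3,\label{e:euler}\\
b_2(Y_D)&=29+p_4^0+p_4^1+6p_5^0+7p_5^1+8p_5^2+l_3.\label{e:rho}
\end{align}
The threefold $X_D$ is simply connected, because the preimage of a general
plane is. So $\operatorname{Pic}X_D=H^2(X_D,\ZZ)$ has no torsion.

The octic arrangements with a fixed incidence table form a locally closed
affine subset of $\cP$. We call its connected components \emph{strata}. Over
a stratum the double octics form a smooth projective family, which is a
universal deformation at every point (\cite{CvS}, \cite[\S1]{CKC}).

We use the names of the arrangements, the order of the planes and the
equations from the arXiv version of \cite{CKC}. The parameter of a family is
$s=A/B$ (for the family $\mathbf D$ it is $s=A/2B$), and $r=s+1$.

\begin{prop}[{\cite[\S6]{CKC}, \cite[\S2]{CKC2}}]\label{p:known}
Up to renumbering the planes, there are 15 strata with $h^{1,2}=0$, namely
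Nos.~1, 3, 19, 32, 69, 93, 238, 239, 240, 241, 245, $\mathbf A$,
$\mathbf B$, $\mathbf C$ and the Galois conjugate $\mathbf C'$ of
$\mathbf C$. There are 64 strata with $h^{1,2}=1$, all of them rational
curves. The incidence table of $\mathbf D$ defines two strata, and each of
the other 63 tables defines one. The following pairs give birational
threefolds:
\begin{gather*}
(32,69),\ (10,16),\ (53,21),\ (33,70),\ (36,73),\ (96,100),\ (97,98),\\
(153,197),\ (250,258),\ (259,265),\ (268,255),\ (261,264),\ (267,275).
\end{gather*}
\end{prop}

From \cite[\S6]{CKC} we also take the singular points of these arrangements,
the special values of $s$ for the families in Table~\ref{tab} with the rigid
arrangements occurring there, and the two tables of changes of $s$ induced
by projective transformations.

\begin{lemma}\label{l:mon}
On a stratum with $h^{1,2}=1$ or $h^{1,2}\ge8$, the monodromy group of
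$H^2(X_D,\ZZ)$ is contained in $\{1,\iota^*\}$.
\end{lemma}

\begin{proof}
The $\iota$--invariant part of $H^2(X_D,\QQ)$ is spanned by the classes of a
plane and of the exceptional divisors, so it has trivial monodromy. By
\eqref{e:euler} and \eqref{e:rho}, the anti--invariant part has dimension
\[h^{1,2}-9+p_4^0+2l_3+2p_5^0+p_5^1 .\]
If $h^{1,2}\ge8$, then at most one minor vanishes and this number is $0$.
For $h^{1,2}=1$ it is $2$ for No.~242, it is $1$ for Nos.~243, 244, 246, and
it is $0$ otherwise. So only No.~242 needs an argument.

Its equation (Table~\ref{tab}) restricts to a square of a polynomial over
$\QQ[s]$ on each of the planes $x+y=0$ and $x+z=0$. The preimage of each
plane therefore has two components, and their difference is a monodromy
invariant class on which $\iota^*=-1$. Each plane contains four double
lines. Hence on the preimage of a general plane the two classes have squares
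$-6$ and product $\pm2$, so they are independent.
\end{proof}

\section{Dual arrangement}

An octic arrangement $D$ embeds $\CC^4$ as a subspace $U\subset\CC^8$. The
coordinate functions on $U^\perp$ form the \emph{Gale dual} $D^*$. It is
again an octic arrangement. With a suitable normalization
$p_I(D^*)=\pm p_{I^c}(D)$, so duality exchanges triple lines and fivefold
points. For six lines in a plane, the analogue of the next theorem is
classical (see \cite{DO,MSY}). For period integrals, the corresponding
statement is the duality of Gelfand and Graev (\cite{GG}). The proof uses a
determinantal Cremona transformation.

\begin{theorem}\label{t:dual}
For every octic arrangement $D$ we have $X_D\sim X_{D^*}$.
\end{theorem}

\begin{proof}
After renumbering, $D$ consists of the forms $x_i$ and $(Mx)_i$ for a
$4\times4$ matrix $M=(m_{ij})$. Then $D^*$ consists of the forms $(M^Ty)_i$
and $y_i$. Consider the directed graph on $\{1,2,3,4\}$ with an arc $i\to j$
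whenever $i\ne j$ and $m_{ij}\ne0$. It is strongly connected: if no arc left
a proper non--empty subset $S$, the $2|S|$ forms $x_i,(Mx)_i$ with $i\in S$
would have rank $|S|$.

Put $\sigma_i=(Mx)_i/x_i$ and $N=\diag(\sigma)-M$, so that $Nx=0$. The
matrix $N\diag(x)$ is the Laplacian of the graph with weights $m_{ij}x_j$.
Its principal cofactors $y_1,\dots,y_4$ satisfy $N^Ty=0$. By the
matrix--tree theorem,
\[y_k=\sum_T\ \prod_{(i\to j)\in T}m_{ij}x_j,\]
where $T$ runs over the spanning trees directed towards $k$. Order the
vertices by increasing distance to $k$, and join every $i\ne k$ to its first
out--neighbour. This gives such a tree, and its monomial is
lexicographically greater than that of any other tree. Hence $y_k\ne0$ for
all $k$, and $N$ has rank 3.

The point $y\in\PP^3$ determines $\sigma_i=(M^Ty)_i/y_i$, and then it
determines $x$ as the kernel of $N$. So $x\mapsto y$ is birational. Finally,
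\[\prod x_i(Mx)_i=\Bigl(\prod x_i\Bigr)^2\prod\sigma_i,\qquad
\prod y_i(M^Ty)_i=\Bigl(\prod y_i\Bigr)^2\prod\sigma_i,\]
so both double covers are obtained by adjoining
$\sqrt{\sigma_1\sigma_2\sigma_3\sigma_4}$.
\end{proof}

The same proof applies to any stable arrangement of $2n$ hyperplanes in
$\PP^{n-1}$.

\section{Special elements}

Let $D$ be semistable. Choose a maximal chain
$\emptyset=I_0\subsetneq\dots\subsetneq I_k=\{1,\dots,8\}$ of sets with
$|I_j|=2\rk I_j$, and put $r_j=\rk I_j-\rk I_{j-1}$. Modulo the span of the
forms in $I_{j-1}$, the forms in $I_j\setminus I_{j-1}$ give a stable
arrangement of $2r_j$ forms in $r_j$ variables. Let $g_j$ be their product.

\begin{defn}
The \emph{core} $\Lambda(D)$ is the birational class of the double cover
$u^2=g_1\cdots g_k$ of $\prod\PP^{r_j-1}$. For $k=4$ it is a point.
\end{defn}

The $k$ arrangements are the summands of the closed orbit attached to $D$.
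So the core depends only on the image of $D$ in $\cP$. For $k=1$ it is
$X_D$, and for $k=2$ it is a K3 surface.

The following is a variant of the specialization theorems of \cite{MM,KT}.
We deduce it from Koll\'ar's theorem on sources
(\cite[Thms.~4.40 and 4.45]{Kol2}). For a dlt pair with relatively trivial
log canonical class, projective with connected fibers over a curve, it says
that the minimal log canonical centres over a given point are birational to
each other, and that their class is a crepant birational invariant.

\begin{prop}\label{p:limit}
Let $D_c$ and $D'_c$ be families of semistable arrangements over a smooth
pointed curve $(C,0)$. Suppose that for $c\ne0$ they are stable and
$X_{D_c}\sim X_{D'_c}$. Then $\Lambda(D_0)=\Lambda(D'_0)$.
\end{prop}

\begin{proof}
Let $\cW$ and $\cW'$ be the two double covers $u^2=F$ of $\PP^3\times C$.
Hilbert schemes have countably many components, so after a finite base
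change $\cW$ and $\cW'$ are birational over $C$. Semistability means that
$(\PP^3,\frac12D_0)$ is log canonical. By inversion of adjunction
(\cite{Kaw}), so is $(\cW,\cW_0)$.

Let $c$ be a local parameter and $\Omega$ the standard 3--form on $\PP^3$.
The form $\omega=\frac{dc}c\wedge\frac\Omega u$ trivializes $K_\cW+\cW_0$
near $\cW_0$. Its minimal order along divisors over $\cW_0$ is $-1$. The
same holds for $\omega'$. The ratio $\omega'/\omega$ is constant on general
fibers, so it is a function on $C$, and by the previous remark it is a unit
at $0$. Thus the two pairs are crepant birational and have the same source.

It remains to identify the source with the core. Choose groups of
coordinates $\mathbf x_1,\dots,\mathbf x_k$ such that at $c=0$ the forms in
$I_j$ have the same span as $\mathbf x_1,\dots,\mathbf x_j$. Consider the
birational chart
\[\mathbf x_j=\epsilon_j\cdots\epsilon_{k-1}\,\mathbf y_j,\qquad
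c=\epsilon_0\cdots\epsilon_{k-1},\]
where the first coordinate of each $\mathbf y_j$ is $1$. Since
$|I_j\setminus I_{j-1}|=2r_j$, we get
\[\omega=\pm\frac{d\epsilon_0}{\epsilon_0}\wedge\dots\wedge
\frac{d\epsilon_{k-1}}{\epsilon_{k-1}}\wedge
\frac{d\mathbf y}{\sqrt{g_1\cdots g_k+O(\epsilon)}} .\]
A component of the locus $\epsilon=0$ in the double cover is birational to
the core. The iterated residue of $\omega$ on it is holomorphic on a
resolution, because each $g_j$ is stable. So this component gives a minimal
intersection of polar divisors of $\omega$ on a log resolution of
$(\cW,\cW_0)$. The passage to a dlt modification is an isomorphism at its
generic point. Hence it represents the source.
\end{proof}

\begin{prop}\label{p:spread}
Let $R$ and $R'$ be strata as in Lemma~\ref{l:mon}. Suppose that
$X_a\sim X_{a'}$ for some $a\in R$ and $a'\in R'$. Then there is a
birational map $\phi\colon R\dashrightarrow R'$ with $\phi(a)=a'$ such that
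$\Lambda(b)=\Lambda(b')$ for every point $(b,b')$ of the closure
$Z\subset\cP\times\cP$ of its graph.
\end{prop}

\begin{proof}
A birational map of Calabi--Yau threefolds is a composition of flops
(\cite{Kol1}), and flops extend to universal deformations
(\cite[11.10, 12.6.2]{KM}). We obtain an isomorphism of analytic germs
$\phi\colon(R,a)\to(R',a')$ and a family of maps
$X_b\dashrightarrow X_{\phi(b)}$ which are isomorphisms in codimension one.

On $X_{\phi(b)}$ let $H$ be the class of a plane, and let $B_i$ be the
component of the ramification divisor over the $i$-th plane. Then $h^0(H)=4$
and $h^0(B_i)=h^0(H-B_i)=1$. The image of
\[H^0(B_i)\otimes H^0(H-B_i)\longrightarrow H^0(H)\]
is spanned by the $i$-th linear form of the arrangement $\phi(b)$. All this
remains true for the strict transforms on $X_b$. So $\phi(b)$ is computed
from $X_b$ and nine locally constant classes in $H^2(X_b,\ZZ)$.

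By Lemma~\ref{l:mon} these classes are single valued on an \'etale cover of
$R$ of degree at most two. The generic fiber over this cover has rational
points on its ramification divisor, so the classes are represented by line
bundles on it. By generic base change, $\phi$ is a rational map on the
cover. Applying $\iota^*$ to all nine classes does not change the resulting
arrangement, so $\phi$ is a rational map on $R$. The same holds for
$\phi^{-1}$.

The set of $b$ with $X_b\sim X_{\phi(b)}$ is a countable union of
constructible sets and contains a neighbourhood of $a$. So it contains a
dense Zariski open set. Every point of $Z$ lies on a curve in $Z$ which
meets the graph over this set. After a finite base change, both projections
of the curve lift near the given point to families of semistable
arrangements. Now apply Proposition~\ref{p:limit}.
\end{proof}

For a one--parameter family the map $s\mapsto D_s$ extends to a morphism
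$\PP^1\to\cP$. Hence the core $\Lambda(s)$ is defined for all $s\in\PP^1$,
even where the chosen equation is not semistable. In this case $\phi$ is a
M\"obius transformation preserving cores.

\section{Cremona transformations}

We write $\doteq$ for equality up to constants and squares.

\begin{prop}\label{p:pairs}
The following pairs of families give birational threefolds:
\[(34,72),\ (71,35),\ (152,198),\ (154,199),\ (200,155),\ (273,266),\
(13,4),\ (144,99).\]
\end{prop}

\begin{proof}
The first six pairs are dual. Indeed, the complements of the quadruples in
the first incidence table are carried to the second table by the respective
permutations
\begin{gather*}
(257)(486),\quad(18)(274536),\quad(236)(478),\\
(13)(27)(568),\quad(28)(365),\quad(17682)(34).
\end{gather*}
For the last two pairs we use the inversion
$(a,b,c,d)\mapsto(a^{-1},b^{-1},c^{-1},d^{-1})$.

No.~4 is $xyzt(x+y)(y+z)(sx+y+z-st)(sx+sy+z-st)$. Substitute
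$(x,y,z,t)=(d,\,c-d,\,sb-c,\,a+b)$ and invert. This gives
\[F\doteq ab(a+b)(c-d)(b-sc)(b-sd)\bigl((s-1)a-sc\bigr)\bigl((s-1)a-sd\bigr).\]
In the coordinates $\bigl((s-1)a-sc,\ s(c-d),\ b-sc,\ -b\bigr)$ this is
No.~13 with parameter $-1/s$.

No.~99 is $xyzt(x+y+z)(x+z-t)(sx+ry-z+t)(sx-y-z)$. Substitute
$(x,y,z,t)=(c+d,\,b-d,\,sc,\,a+d)$ and invert. This gives
\[F\doteq a(c+d)(b-d)(a+d)(c+rb)(c-ra)(b+ra)(d-rb).\]
In the coordinates $\bigl(-sa,\ \frac sr(c-ra),\ c+d,\ b-d\bigr)$ this is
No.~144 with parameter $-s/r$.
\end{proof}

\begin{prop}\label{p:extra}
We have $X_s\sim X_{g(s)}$ in the following cases:
\begin{itemize}
\item No.~252 and $g(s)=-1-s$,
\item the family $\mathbf D$ and $g(s)=1/(1-s)$,
\item No.~270 and $g(s)=1/(2s)$ or $g(s)=-1-s$.
\end{itemize}
\end{prop}

\begin{proof}
The equations are in Table~\ref{tab}.

The permutation $(1246)(35)(78)$ carries the incidence table of No.~252 to
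its dual. So duality induces a permutation $g$ of the special values
$\infty,-\frac12,-1,0$, and $g$ preserves cores. At $s=-1$ we have No.~69,
which has one triple line while its dual has two. Thus $g(-1)\ne-1$. The
core at $\infty$ is a surface, and the core at $-\frac12$ is No.~241, whose
Euler number differs from that of No.~69. Hence $g(s)=-1-s$.

The permutation $(384)(576)$ preserves the incidence table of $\mathbf D$.
Having odd order, it preserves both strata. It moves the special value
$s=0$, where $247$ is the only triple line. The special values are
$0,1,\infty,\frac12(1-\sqrt{-3})$. The core is a threefold at the first of
them and a surface at the last. So $0,1,\infty$ are permuted cyclically.

For No.~270, let $M$ be the matrix with rows $f_5,f_7,f_8,f_6$. Divide the
second column of $M^T$ by $s$ and its second row by $2s$. The result is $M$
with $s$ replaced by $1/(2s)$, so Theorem~\ref{t:dual} gives the first map.

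For the second map put $c=s/r$ and
\[P=x-2sy+z+t,\quad Q=(z-2sy)/c,\quad L=x-t,\quad W=x+2y+2z+t.\]
Then
\[F\doteq P(P-Q)(W-P+Q)(W-P-cQ)(W^2-L^2)\bigl((P-cQ)^2-L^2\bigr).\]
The birational substitution
\[(P:Q:L:W)=\Bigl(v\rho:m:\rho+c:\frac{(v\rho-m)(\rho+c)}{\rho-1}\Bigr)\]
gives $F\doteq v(v-m)\,\ell_1\ell_2\ell_3\ell_4$, where
\begin{align*}
\ell_1&=(v-1)\rho-(m-1),&\ell_2&=(v+1)\rho-(m+1),\\
\ell_3&=(v+1)\rho-c(m-1),&\ell_4&=(v-1)\rho-c(m+1).
\end{align*}
Let $[ij]$ be the determinant of the coefficients of $\ell_i,\ell_j$ as
polynomials in $\rho$. Replace $\rho$ by $\xi=[12][13]\ell_4/\ell_1$. The
Pl\"ucker relations give
\[\ell_1\ell_2\ell_3\ell_4\doteq\xi\,(\xi+[12][34])\,(\xi+[13][24]).\]
With $b=(1+c)/(1-c)=2s+1$ we have
\[[12][34]=(1-c)^2(v^2-m^2)(b^2-1),\qquad
[13][24]=(1-c)^2(v^2-b^2)(m^2-1).\]
Up to the factor $(1-c)^2$, the monic quartic with roots $v^2,m^2,b^2,1$ has
the same two products. Therefore $X_s$ is birational to
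\begin{equation}\label{e:270}
u^2=v(v-m)(\eta-v^2)(\eta-m^2)(\eta-1)\bigl(\eta-(2s+1)^2\bigr).
\end{equation}
This equation is invariant under $s\mapsto-1-s$.
\end{proof}

\section{Reduction modulo a prime}

An octic arrangement over a number field has \emph{good reduction} at a
prime $\mathfrak p$ over an odd $p$ if its incidence table does not change
modulo $\mathfrak p$. The resolution then has smooth reduction. Let $h_p(D)$
be the coefficient of $(xyzt)^{p-1}$ in $F^{(p-1)/2}$, that is, the Hasse
invariant. If the residue field is $\FF_p$, let $a_p(D)$ be the trace of
Frobenius on $H^3$.

\begin{lemma}\label{l:red}
Let $D$ and $D'$ have good reduction at $\mathfrak p$, and let
$X_D\sim X_{D'}$ over $\CC$.
\begin{enumerate}
\item Modulo $\mathfrak p$, we have $h_p(D)\equiv0$ if and only if
$h_p(D')\equiv0$.
\item Suppose that the threefolds are rigid, the residue field is $\FF_p$,
and both traces are prime to $p$. Then the field
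$\QQ\bigl(\sqrt{a_p^2-4p^3}\bigr)$ is the same for $D$ and $D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The threefolds are joined by flops defined over a number field. On both
sides of a flop, $H^3$ is the intersection cohomology of the common
contraction. So for some finite extension $\FF_q$ of the residue field,
Frobenius has the same eigenvalues on the two groups $H^3$.

Its trace is congruent modulo $p$ to the norm of $h_p$ from $\FF_q$ to
$\FF_p$ (\cite{Katz}). This proves (1). In case (2), exactly one root of
$T^2-a_pT+p^3$ is a $p$--adic unit. So every positive power of a root
generates the stated field.
\end{proof}

\section{Results}

\subsection{Rigid arrangements}

\begin{theorem}\label{t:rigid}
There are exactly 14 birational classes of rigid double octics. Among the 15
rigid arrangements, only Nos.~32 and 69 give birational threefolds.
\end{theorem}

\begin{proof}
Birational Calabi--Yau threefolds have equal Hodge numbers. By
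\eqref{e:euler}, it remains to separate the members of the sets
\[\{93,\mathbf A\},\qquad\{239,240,241\},\qquad
\{245,\mathbf B,\mathbf C,\mathbf C'\},\]
which have $h^{1,1}=46$, $40$ and $38$.

Arrangement $\mathbf A$ is the element $s^2+s+1=0$ of No.~94, for which
$h_3=s^2-5s+1$. Arrangement 93 is the element $s=-2$ of No.~95, for which
$h_3=-s^2+3s-4$. In both, the non--zero minors are products of $\pm1$, $s$
and $s+1$, so the reduction at $\sqrt{-3}$ is good. The first Hasse
invariant vanishes there and the second does not.

Up to quadratic twist, Nos.~239, 240, 241, 245 correspond to the weight four
newforms of levels 12, 6, 8, 6 (\cite{Meyer}). This gives their traces in
the table below.

We compute the traces of $\mathbf B$, $\mathbf C$ and $\mathbf C'$ directly
(for $\mathbf C$ compare \cite{CSvS}). Arrangement $\mathbf B$ is the
element $s^2+s+1=0$ of No.~274. Put $v=x+y$ and $w=t-z$. Up to a constant,
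$F$ is a product $q_1q_2$ of monic quartics in two separate variables, with
roots
\[\begin{array}{lll}
\mathbf B:&\{0,\,v,\,w,\,rv+w\},&\{0,\,v,\,w,\,v+rw/s\},\\
\mathbf C,\mathbf C':&\{0,\,v,\,-(1+\varphi)w,\,-\varphi v-w\},&
\{0,\,v,\,w,\,(1+\varphi)v+w\},
\end{array}\]
where $\varphi^2+\varphi=1$. The two elliptic surfaces $u^2=q_i$ are
singular over the same five points $(v:w)$.

Here $\iota$ acts trivially on $H^2$, so
$-a_p=\#X_D(\FF_p)-\#Y_D(\FF_p)$. This is the sum of the Legendre symbols of
$F$ over $\PP^3(\FF_p)$, plus a term $\pm p$ for each fourfold point. Let
$\alpha_i(v:w)$ be the trace of Frobenius of the fiber of the $i$-th
surface. At a singular fiber it is $1$ or $-1$, according as the fiber is
split or not. Summing over the planes $(v:w)=\text{const}$, we get
\[\pm a_p=\sum_{\text{smooth}}\alpha_1\alpha_2+
(p+1)\sum_{\text{singular}}\alpha_1\alpha_2 .\]
For $p=7$ and $s=2$ the two sums are $16$ and $1$. For $p=11$ they are $48$
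and $1$ if $\varphi=3$, and $0$ and $-3$ if $\varphi=7$. All three
reductions are good. Writing $d$ for the squarefree part of $4p^3-a_p^2$, we
obtain
\[\begin{array}{c|ccc|cc|ccc}
&239&240&241&245&\mathbf B&245&\mathbf C&\mathbf C'\\\hline
p&5&5&5&7&7&11&11&11\\
|a_p|&18&6&2&16&24&12&60&36\\
d&11&29&31&31&199&1295&431&1007
\end{array}\]
Lemma~\ref{l:red} separates the entries of each block. Finally, $\mathbf B$
is projectively equivalent to its Galois conjugate. If it were birational to
one of $\mathbf C,\mathbf C'$, it would be birational to both.
\end{proof}

\subsection{Non--rigid arrangements}

In Table~\ref{tab} each family is given by $u^2=xyzt\,f_5f_6f_7f_8$. Below
the equation we list all special values of $s$ with their cores. The symbol
\textbf{M} stands for a point and \textbf{K} for a K3 surface. Every other
bold symbol is the class of a rigid double octic, where \textbf{32} includes
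No.~69. We put $q=2s-1$ and $\zeta=\frac12(1-\sqrt{-3})$. The \emph{members}
of a family are the $X_s$ with $s$ not special. Let $G$ be the group
generated by the transformations in the last column.

\begin{theorem}\label{t:main}
Every double octic with $h^{1,2}=1$ is birational to a member of exactly one
of the 44 families in Table~\ref{tab}. Two members $X_s$ and $X_{s'}$ of the
same family are birational if and only if $s'=g(s)$ for some $g\in G$.
\end{theorem}

\begingroup\footnotesize
\renewcommand{\arraystretch}{1.25}
\newcommand{\sv}[2]{\mbox{$#1$: \textbf{#2}}\quad}
\newcommand{\row}[5]{#1&#2&$#3$\newline#4&$#5$\\\hline}
\begin{longtable}{r|c|p{11.2cm}|l}
\caption{The 44 families}\label{tab}\\
\hline No.&$h^{1,1}$&$f_5f_6f_7f_8$, special values and cores&$s\mapsto$\\\hline
\endfirsthead
\hline No.&$h^{1,1}$&$f_5f_6f_7f_8$, special values and cores&$s\mapsto$\\\hline
\endhead
\row{2}{69}{(x+y)(y+z)(z+t)(sx+t)}{\sv{0,\infty}{M}\sv{1}{1}}{1/s}
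\row{5}{61}{(x+y)(y+z)(x+y+z-t)(sx+y+sz-st)}{\sv{0}{M}\sv{1}{K}\sv{\infty,1/2}{3}}{s/q}
\row{8}{61}{(x+y)(y+z)(z-t)(sx-y-z+t)}{\sv{\infty}{M}\sv{0}{K}\sv{-1}{1}}{s}
\row{13}{61}{(x+y)(y+z)(x-z-t)(sx-sz+t)}{\sv{0,-1,\infty}{K}}{1/s,\ -1-s}
\row{10}{57}{(x+y)(y+z)(z-t)(sx-y-z-st)}{\sv{0}{M}\sv{\infty,-1}{1}}{-s/r}
\row{20}{53}{(x+y)(y+z)(x-z+t)(sy-z-st)}{\sv{0}{M}\sv{-1}{1}\sv{\infty}{3}\sv{-1/2}{19}}{s}
\row{53}{53}{(x+y)(z+t)(sx-y-sz-st)(x+y-z+st)}{\sv{0,\infty,-1}{M}}{1/s}
\row{33}{49}{(x+y)(y+z)(x-z+t)(sx-sy-sz+t)}{\sv{0,\infty}{K}\sv{1}{3}\sv{1/2}{32}}{s}
\row{34}{49}{(x+y)(x+z)(x+y+z+t)(sy-sz+t)}{\sv{0,\infty}{K}\sv{\pm1}{19}}{1/s,\ -s}
\row{36}{49}{(x+y)(y-z+t)(sx-y+z+st)(sx+sy+z+st)}{\sv{0,-1}{M}\sv{\infty}{K}\sv{-1/2}{32}}{-1-s}
\row{71}{49}{(x+y)(x+y+z+t)(sx-y+sz)(y-sz-st)}{\sv{0}{K}\sv{\infty,-1}{1}\sv{-2}{32}}{-s/r}
\row{94}{45}{(x+y)(x+y+z-t)(sx-y+sz)(y-sz-t)}{\sv{0,\infty}{M}\sv{-1}{1}\sv{\zeta^{\pm2}}{A}}{s}
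\row{95}{45}{(x+y)(x+y-z+t)(sx-y+z)(sx-y-sz-t)}{\sv{\infty,-1}{M}\sv{0}{3}\sv{-2}{93}}{s}
\row{96}{45}{(x+y)(x+y-z+t)(sx-y+z+st)(sy+z+st)}{\sv{0,-1}{M}\sv{\infty}{K}\sv{-1/2}{32}}{-1-s}
\row{97}{45}{(x+y)(x+y+z+t)(y-z-t)(sx-z+st)}{\sv{0,-1}{K}\sv{\infty}{19}\sv{-1/2}{93}}{-1-s}
\row{144}{45}{(x-y+z+t)(sx+y+sz)(y+sz+st)(x-y-sz+t)}{\sv{\infty,-1}{M}\sv{-2,0}{19}}{-s/r,\ -2-s}
\row{152}{41}{(x+y+z+t)(y+t)(x-y-z+t)(sx-sy+z-t)}{\sv{-1}{K}\sv{1}{19}\sv{0,\infty}{32}}{1/s}
\row{153}{41}{(x+y+z)(y+z+t)(sx-y+st)(sx-y+sz+st)}{\sv{-1,0}{3}\sv{\infty}{19}\sv{-1/2}{93}}{-1-s}
\row{154}{41}{(x+y+z)(x+y+z-t)(sx+ry-z+t)(sx-z-st)}{\sv{-1}{M}\sv{0}{K}\sv{\infty}{1}\sv{-2}{32}}{s}
\row{200}{41}{(x+y+z+t)(sx+sy-z-t)(sy-z+st)(sx-y-t)}{\sv{0,-1,\infty}{M}\sv{\zeta^{\pm2}}{A}}{1/s,\ -1-s}
\row{242}{41}{(x+y+z)(x+z-t)(sx+ry-z+t)(rx+ry+t)}{\sv{\infty,-1}{M}\sv{0,-2}{238}}{-s/r,\ -2-s}
\row{243}{39}{(x+y+z)(y+z+t)(x+y+t)(sx+y+sz+st)}{\sv{0}{K}\sv{1}{3}\sv{1/2}{238}\sv{\infty}{239}\sv{2/3}{240}}{s}
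\row{244}{39}{(x+y+z+t)(sx+sy+z+t)(sy+z+st)(sx+z+st)}{\sv{1}{M}\sv{\infty,0}{K}\sv{2,1/2}{240}}{1/s}
\row{246}{39}{(x+y+z)(sx+ry-z+t)(sx-z-st)(sx+ry+sz-st)}{\sv{0}{M}\sv{\infty,-1}{1}\sv{-2}{241}}{-s/r}
\row{247}{37}{(x+y+z)(y+z+t)(x-y-t)(sx-z+t)}{\sv{\infty}{K}\sv{0,-2}{93}\sv{-1}{238}}{-2-s}
\row{248}{37}{(x+y+z)(y-z-t)(x+z+t)(sx+ry-z+st)}{\sv{-1}{K}\sv{0}{19}\sv{\infty,-1/2}{239}\sv{-2,-2/3}{245}}{-s/(2s+1)}
\row{249}{37}{(x+y+z)(x+z+t)(sx+ry-z+st)(y-z+st)}{\sv{0}{M}\sv{\infty,-1}{K}\sv{-2}{241}}{-s/r}
\row{250}{37}{(x+y+z)(y+z-t)(x+z+t)(sx+y-sz+st)}{\sv{0}{K}\sv{\infty}{32}\sv{-1}{93}\sv{-1/2}{240}\sv{1}{245}}{s}
\row{251}{37}{(x+y+z)(x+z-t)(sx+ry-z+t)(sx-y-z-st)}{\sv{-1}{M}\sv{\infty}{1}\sv{0}{19}\sv{-2}{93}\sv{(-1\pm\sqrt5)/2}{C, C$'$}}{s}
\row{252}{37}{(x+y+z)(x+y+t)(sx+2sy-z+st)(sx-z-st)}{\sv{\infty}{K}\sv{-1,0}{32}\sv{-1/2}{241}}{-1-s}
\row{253}{37}{(x+y+z)(x+z-t)(sx+ry-z+t)(sx+sy-z-st)}{\sv{-1}{M}\sv{0}{K}\sv{\infty}{3}\sv{-2}{240}\sv{-1/2}{245}\sv{(-3\pm\sqrt5)/2}{C, C$'$}}{s}
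\row{254}{37}{(x+y+z+t)(sx+sy-z-t)(sy-z+st)(sx-y-z)}{\sv{0,-1,\infty}{M}\sv{-2}{241}\sv{(-3\pm\sqrt5)/2}{C, C$'$}}{s}
\row{256}{37}{(x+y+2z)(sy-z+t)(sx+sy+qz+t)(x-qy+2z-2t)}{\sv{0,\infty}{M}\sv{1/2}{238}\sv{-1/2}{239}\sv{\zeta^{\pm1}/2}{B}}{1/(4s)}
\row{257}{37}{(x+y+2z+2t)(sx+sy+z+t)(sy-qz+t)(qx-y+2qz-2t)}{\sv{0,1/2}{M}\sv{\infty}{K}\sv{1/4}{240}\sv{\zeta^{\pm1}/2}{B}}{1/2-s}
\row{259}{37}{(x+y+z+t)(x-y-z+t)(sx-sy+z-t)(sx-y+sz-t)}{\sv{-1}{M}\sv{1}{K}\sv{0,\infty}{32}}{1/s}
\row{261}{37}{(x+y+z+t)(x-y-z+t)(sx-sy+z-t)(sx+sy+z+t)}{\sv{0,\infty,\pm1}{K}}{1/s,\ -s}
\row{262}{37}{(x-z-t)(sx+sy+z)(sx+ry-sz+t)(y-rz-st)}{\sv{0,-1}{M}\sv{\infty}{1}\sv{\zeta^{\pm2}}{A}}{s}
\row{267}{37}{(sx+sy+(1-s)z)(sx+y-sz+st)((1-s)y-z+t)(x+y-sz+t)}{\sv{0,1,\infty}{M}\sv{\zeta^{\pm1}}{K}}{1/s,\ 1-s}
\row{268}{37}{(x+y+z)(sy-2z+2t)(2x+2y+st)((2-s)x+2y-sz+st)}{\sv{0,2,\infty}{M}\sv{-2}{32}\sv{-1\pm\sqrt5}{C, C$'$}}{s}
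\row{270}{37}{(x+y+z)(y+z+t)(sx+2sy-z+st)(x-2sy+z+t)}{\sv{0,-1,-1/2,\infty}{K}}{1/(2s),\ -1-s}
\row{273}{37}{(x+y+z)(2y+2z+t)(2x-2z-t)(sx+2y-sz+t)}{\sv{0,-2,\infty}{19}\sv{2,-1,-4}{245}}{4/s,\ -2-s}
\row{274}{37}{(x+y+z)(x+z-t)(sx+ry-z+t)(sx+sy-z+rt)}{\sv{-1}{M}\sv{0,\infty}{3}\sv{-2,-1/2}{245}\sv{\zeta^{\pm2}}{B}}{1/s}
\row{276}{37}{(x+z+t)(sx+y+t)((1-s)x-y-sz)(sy+sz+(s-1)t)}{\sv{0,\infty,1}{M}\sv{-1}{K}}{1/s}
\row{$\mathbf D$}{37}{(x+y+z+t)(x+y+\zeta z)(sx+\zeta y+t)(\zeta(s-\zeta)x+z+t)}{\sv{\zeta}{K}\sv{0,1,\infty}{A}}{1/(1-s)}
\end{longtable}
\endgroup

\begin{proof}
In every row, some Laurent monomial in the coefficients is invariant under
rescaling the forms and the variables and has degree one in $s$. So $s$ is a
coordinate on the stratum. Each transformation in the last column is the
identity, is induced by a projective transformation (\cite[\S6.3]{CKC}), or
occurs in Proposition~\ref{p:extra}. Hence $G$ preserves birational classes
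and cores.

\smallskip\noindent\emph{The cores.}
It is enough to compute one core in each $G$--orbit of special values. With
one exception, every orbit contains a value at which the printed equation is
semistable. (At $s=\infty$ we take the leading coefficient of each form.)
The exception is $s=0$ in No.~71, where we first replace $y$ by $sy$.

If the resulting arrangement is stable, its type is given in \cite{CKC}.
Otherwise it has a double plane, a fourfold line or a sixfold point, and we
read off the chain $I_\bullet$. For example, No.~8 at $s=\infty$ has the
chain $18\subset1258\subset123568\subset12345678$, so its core is a point.
At $s=0$ the planes $234678$ pass through a point and give six distinct
lines in $\PP^2$, no four of them concurrent. So that core is a K3 surface.

\smallskip\noindent\emph{Existence.}
The table is obtained from the 64 families by deleting the second entry of
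each of the 20 non--rigid pairs in Propositions~\ref{p:known}
and~\ref{p:pairs}. By Proposition~\ref{p:spread}, each member of a deleted
family is birational to a core $\Lambda(s)$ of its partner. This core is a
non--rigid threefold, so $s$ is not special.

\smallskip\noindent\emph{Different families.}
Suppose that members of two families in the table are birational. Then the
families have the same $h^{1,1}$. By Proposition~\ref{p:spread}, a M\"obius
transformation matches their special values and cores. By
Theorem~\ref{t:rigid}, different bold symbols denote different classes. The
only two rows with the same $h^{1,1}$ and the same symbols, counted with
multiplicity, are Nos.~261 and 270.

In No.~270 the four K3 surfaces are isomorphic, because $G$ permutes the
special values transitively. In No.~261 the core at $s=0$ is the Kummer
surface $u^2=xy(x^2-y^2)\,zt(z^2-t^2)$. The core at $s=1$ is
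\[u^2=xyz(x+z)(y+z)(x+y+z).\]
This is Vinberg's surface with transcendental lattice
$\langle2\rangle\oplus\langle2\rangle$ (\cite{Vin}). It is not a Kummer
surface, since all norms in the transcendental lattice of a Kummer surface
are divisible by 4. So the two families have no birational members.

\smallskip\noindent\emph{One family.}
Let $\Gamma\supset G$ be the group of M\"obius transformations $g$ with
$\Lambda(g(s))=\Lambda(s)$ for all $s$. By Proposition~\ref{p:spread}, the
birational classes of members are the orbits of $\Gamma$. We must show that
$\Gamma=G$.

The group $\Gamma$ preserves the special values together with their symbols.
A M\"obius transformation is determined by the images of three points, and
the table shows that this condition already forces $\Gamma=G$ except for
Nos.~53, 94, 95, 261 and 262. In No.~261, any further transformation would
exchange $\{0,\infty\}$ with $\{1,-1\}$, and we have just seen that their
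cores differ. In the other four cases, $\Gamma\ne G$ would imply that
$\Gamma$ contains the transformation $g$ below.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l|c}
\text{No.}&g(s)&p&h_p\bmod p&s_0\\\hline
53&-1-s&3&s^2+1&\sqrt{-1}\\
95&-s/(s+1)&3&-s^2-1&\sqrt{-1}\\
94&1/s&5&s^4+3s^2+2s+1&3\\
262&-1-s&5&3s^6+4s^5+s^4+4s^3+4s^2+1&3
\end{array}\]
Up to sign, the non--zero minors are products of $s$, $s+1$ and $s+2$ in the
first two rows. In the last two rows they are products of $s$, $s+1$ and
$s^2+s+1$. So the members $s_0$ and $g(s_0)$ have good reduction at $p$. In
each row $h_p(s_0)\equiv0$ and $h_p(g(s_0))\not\equiv0$. By
Lemma~\ref{l:red}, $g\notin\Gamma$.
\end{proof}

\subsection{Applications}

Cynk and van Straten observed that the Picard--Fuchs operator of No.~270 has
order two, and noted that they had no simple explanation for this
(\cite{CvS2}). Equation \eqref{e:270} provides one. The substitution
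$(v,m,\eta)=(\tau V,\tau M,\tau^2)$ shows that $X_s$ is dominated by the
product of the fixed K3 surface $u_1^2=V(V-M)(1-V^2)(1-M^2)$ and the
elliptic curve $u_2^2=(\tau^2-1)(\tau^2-(2s+1)^2)$.

Proposition~\ref{p:spread} also settles the two largest types of strata:
eight planes in general position, and arrangements with a single fourfold
point.

\begin{theorem}\label{t:generic}
Let $D$ and $D'$ be octic arrangements with $h^{1,2}(X_D)\ge8$. Then
$X_D\sim X_{D'}$ if and only if, after renumbering the planes, $D'$ is
projectively equivalent to $D$ or to $D^*$.
\end{theorem}

\begin{proof}
One implication is Theorem~\ref{t:dual}. For the other, the Hodge numbers
agree, so after renumbering $D$ and $D'$ lie in the same stratum $R$. Take
$\phi$ and $Z$ from Proposition~\ref{p:spread}.

Let $R^+\subset\overline R$ consist of the arrangements with at most one
additional vanishing minor. It is smooth. By \eqref{e:euler}, its points are
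exactly the points of $\overline R$ whose core is a threefold with Euler
number at most $e(X_D)+4$. So $Z\cap(R^+\times R^+)$ is proper and
birational over both factors. Each fiber is complete and lies either in $R$
or in $R^+\setminus R$. Both sets are affine, so the fibers are finite. By
Zariski's main theorem, $\phi$ is an automorphism of $R^+$ preserving $R$.

Let $h^{1,2}=9$. Then $\phi$ permutes the 70 divisors $\Delta_I=\{p_I=0\}$.
A divisor $\sum n_I\Delta_I$ is principal exactly when $\sum n_Ie_I=0$,
where $e_I\in\ZZ^8$ is the indicator vector of $I$. So the permutation is
induced by a linear symmetry of the convex hull of the $e_I$. The symmetries
of this hypersimplex are generated by $S_8$ and $I\mapsto I^c$. After
composing with a renumbering, and with duality if necessary, $\phi$
preserves every $\Delta_I$. Let $\lambda$ be the cross ratio of four planes
on a double line. Then $\phi^*$ multiplies both $\lambda$ and $1-\lambda$ by
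constants, so it fixes $\lambda$. These cross ratios separate the points of
$R$, and hence $\phi$ is the identity.

Let $h^{1,2}=8$, with fourfold point $1234$. Put $\mathbf1=(1,1,1,1)$ and
$V=\mathbf1^\perp\subset\CC^4$. After rescaling the forms, an arrangement in
$R^+$ is given by
\[U=\{(v,\ m(v)+t\mathbf1):v\in V,\ t\in\CC\}\subset\CC^4\oplus\CC^4\]
for a unique $m\in\PP(\operatorname{End}V)=\PP^8$. Duality followed by
$(15)(26)(37)(48)$ acts as $m\mapsto m^T$. The non--constant minors are the
cubic $\det m$, sixteen quadrics, and the 36 linear forms
$\langle e_k-e_l,\,m(e_i-e_j)\rangle$. They are irreducible and pairwise
non--proportional. So $\PP^8\setminus R^+$ has codimension two, and $\phi$
is linear.

Since $\phi$ preserves the cubic, Frobenius' theorem on linear maps
preserving the determinant gives $\phi(m)=gmh$ or $\phi(m)=gm^Th$. Since
$\phi$ preserves the 36 hyperplanes, $g^T$ and $h$ permute the six points
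$[e_i-e_j]\in\PP(V)$. These points are the vertices of a complete
quadrilateral, whose projective symmetry group is $S_4$. So $g$ and $h$ are
induced by renumberings of the planes.
\end{proof}

\end{document}
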